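# Regularity without symmetry: gradient instability of charged cores in nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** General Relativity coupled to nonlinear electrodynamics admits charged black holes of bounded curvature. Their cores are known to be gradient unstable, but the existing proofs require a static and spherically symmetric background. We remove both assumptions. For an arbitrary Lagrangian of the two invariants, we show that a regular, ghost-free charged core is unstable in two situations. In the first, the Poynting vector vanishes on one spacelike slice and the photon speeds there are finite at each point. This includes static solutions of any shape. Here we find that a squared photon speed falls below $-1$, and that stability forces the curvature to diverge at least as the inverse area of the surfaces enclosing the charge. Both bounds are optimal. In the second, the field has a nondegenerate Coulomb scaling, with arbitrary dependence on time and direction. For Lagrangians of a single invariant with a regular weak-field limit, neither condition is needed. Finally, we construct regular, ghost-free and gradient-stable charged initial data with twisted field lines, which show that for general Lagrangians some condition on the core is unavoidable.

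## I. Introduction

The singularity theorems of General Relativity (GR) rest on energy conditions [1], so suitable classical matter can evade them. Nonlinear electrodynamics (NLED) is the best studied example. It supports black holes (BHs) whose curvature stays bounded where the charge is located [2, 3]. If the Lagrangian $\mathcal L(X,Y)$ depends on both electromagnetic invariants, these solutions can be dyonic [4, 5].

Their stability is problematic. De Felice and Tsujikawa found an angular gradient instability near the center of electric and magnetic regular BHs in $\mathcal L(X)$ theories [6], and later in several extensions with a scalar field [7]. Capuano and Longo proved the same for dyonic solutions of any $\mathcal L(X,Y)$ [8]. Zhou obtained a squared speed below $-1$ in a different class of theories, where a Maxwell field couples to functions of the Ricci scalar [9]. All of these results assume a static, spherically symmetric background.

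Russo and Townsend excluded regular BHs in *causal* NLED [10]. Their direct proof is spherical, but they also point out that causality implies the strong energy condition, so that the singularity theorems apply. That argument constrains the theory at all field strengths. It does not tell us whether a given regular solution is unstable.

It is therefore open whether deformation, rotation or time dependence can stabilize a regular core. The difficulty is that a solution only probes the field values that it attains. In spherical symmetry, the Gauss laws place these values on a ray in the plane of electric and magnetic flux densities, and stability becomes an ordinary differential inequality. Without symmetry, the attained set need not contain any ray.

In this work we address the question while imposing stability only on the solution itself. In Sec. II we define charged cores without reference to symmetry. In Sec. III we derive a pointwise bound on the slower photon speed. In Sec. IV we prove three no-go results, the first of which contains and sharpens those of Refs. [6, 8]. We then give an example showing that its main hypothesis cannot be dropped.

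*Notation and conventions:* We set $c=\hbar=1$ and use the signature $(-,+,+,+)$. The letter $C$ denotes positive constants, and $v(\cdot)$ is the derivative along a vector $v$.

## II. Nonlinear electrodynamics: general backgrounds

### A. Equations of motion

We consider the action

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm P}^2}{2}R+\mathcal L(X,Y)\right],\qquad X=-\tfrac14F_{\mu\nu}F^{\mu\nu},\quad Y=-\tfrac14F_{\mu\nu}\tilde F^{\mu\nu}. \tag{1}
$$

In an orthonormal frame we take $F^{0i}=E^i$ and $\tilde F^{0i}=B^i$, so that $X=(\mathbf E^2-\mathbf B^2)/2$ and $Y=\mathbf E\cdot\mathbf B$. The field equations are

$$
dF=0,\qquad dG=0,\qquad G\equiv\mathcal L_YF-\mathcal L_X\tilde F, \tag{2}
$$

$$
M_{\rm P}^2\left(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\right)=T_{\mu\nu}=\mathcal L_XF_{\mu\alpha}F_\nu{}^\alpha+(\mathcal L-Y\mathcal L_Y)g_{\mu\nu}. \tag{3}
$$

On any spacelike slice, Eq. (2) implies that $\mathbf B$ and $\mathbf D=\mathcal L_X\mathbf E+\mathcal L_Y\mathbf B$ are divergence free. We assume that the metric and $F$ are smooth away from the core, and that $\mathcal L$ is $C^2$ near each attained value of $(X,Y)$.

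At a non-null point, $(X,Y)\neq(0,0)$, there is a *principal frame* in which $\mathbf E=E\mathbf n$ and $\mathbf B=B\mathbf n$ for a unit vector $\mathbf n$. Its time axis and $\mathbf n$ span the *principal plane*. The scalar $z\equiv B+iE$ is fixed up to sign by $z^2=-2X+2iY$. Regarding $\mathcal L$ as a function of $(E,B)$, we define

$$
D\equiv\mathcal L_E=\mathcal L_XE+\mathcal L_YB,\qquad H\equiv-\mathcal L_B=\mathcal L_XB-\mathcal L_YE. \tag{4}
$$

In this frame the energy density is $\rho=ED-\mathcal L$, the pressure along $\mathbf n$ is $-\rho$, and the transverse pressure is $p=BH+\mathcal L$. A central role is played by

$$
w\equiv\rho+p=ED+BH=\mathcal L_X|z|^2. \tag{5}
$$

As in Ref. [4], the Einstein equations relate these quantities to the curvature:

$$
M_{\rm P}^4R_{\mu\nu}R^{\mu\nu}=2(\rho^2+p^2)=w^2+\tfrac14M_{\rm P}^4R^2. \tag{6}
$$

This algebraic identity also holds at null points, where $w=0$.

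### B. Nonsingular charged cores

We say that a spacelike slice contains a *charged core* if it contains nested closed surfaces $S_0,S_1,\dots$ with the following properties:

- $S_0$ and $S_n$ bound a compact region $\Omega_n$ on which the solution is smooth.
- The areas $A_n$ of $S_n$ tend to zero.
- The outward fluxes $4\pi q_E$ of $\mathbf D$ and $4\pi q_M$ of $\mathbf B$ do not both vanish.

We write $\Omega=\bigcup_n\Omega_n$. The surfaces can have any shape and topology, so the core can be a ring as well as a point.

We call a core *regular* if $R_{\mu\nu}R^{\mu\nu}$ is bounded near it. By Eq. (6), $w$ and $\rho$ are then bounded. No condition is placed on the Weyl tensor.

## III. Linear perturbations

### A. Quadratic action and characteristics

Metric and gauge-field perturbations decouple in the principal symbol [8]. The photon characteristics at a point can thus be found by freezing the background there. In a principal frame, the transverse perturbations do not change $X$ and $Y$ at first order. Dropping the total derivative $\mathcal L_Y\,\delta\mathbf E\cdot\delta\mathbf B$, we obtain

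$$
2\mathcal L^{(2)}=\mathcal L_X(\delta\mathbf E_\perp^2-\delta\mathbf B_\perp^2)+\mathcal L_{EE}\,\delta E_\parallel^2+2\Gamma\,\delta E_\parallel\delta B_\parallel+\mathcal L_{BB}\,\delta B_\parallel^2, \tag{7}
$$

where $\Gamma\equiv\mathcal L_{EB}-\mathcal L_Y$. Following Ref. [8], we call the background *ghost-free* if $\mathcal L_X>0$. Then $w>0$ at non-null points.

Take $\mathbf n$ along $x^3$ and a wave of speed $c$ along $x^1$. The equations for $(\delta A_2,\delta A_3)$ have a nontrivial solution when

$$
(\mathcal L_Xc^2+\mathcal L_{BB})(\mathcal L_{EE}c^2-\mathcal L_X)-\Gamma^2c^2=0. \tag{8}
$$

This is the known Fresnel equation of NLED [8, 11]. Since Eq. (7) is invariant under boosts along $\mathbf n$, each root gives the dispersion relation $\omega^2=k_\parallel^2+c^2k_\perp^2$.

We denote the roots by $c_-^2\le c_+^2$. If $\mathcal L_{EE}=0$, one speed is infinite and $c_-^2$ denotes the remaining root. A *gradient instability* means $c_-^2<0$. This notion is independent of the observer. Indeed, the dispersion relation is then hyperbolic only with respect to covectors obeying $k_\parallel^2>\omega^2+|c_-^2|k_\perp^2$, and none of these is normal to a spacelike slice.

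### B. A bound on the slower speed

For an arbitrary variation $(\delta E,\delta B)$, let $\delta D$ and $\delta H$ be the variations induced by Eq. (4), and set

$$
\mathcal Q\equiv\delta E\,\delta D+\delta B\,\delta H=\mathcal L_{EE}\delta E^2-\mathcal L_{BB}\delta B^2,\qquad
\mathcal N\equiv\mathcal L_X\delta B^2+\frac{(\delta D-\mathcal L_Y\delta B)^2}{\mathcal L_X}. \tag{9}
$$

At every ghost-free, non-null point,

$$
\mathcal Q\ \ge\ c_-^2\,\mathcal N. \tag{10}
$$

To see this, let $y_1=\delta B$ and $y_2=(\delta D-\mathcal L_Y\delta B)/\mathcal L_X=(\mathcal L_{EE}\delta E+\Gamma\delta B)/\mathcal L_X$. For $\mathcal L_{EE}\ne0$ we have $\mathcal N=\mathcal L_X\,y^Ty$ and $\mathcal Q=\mathcal L_X\,y^TKy$, with

$$
K=\frac1{\mathcal L_X\mathcal L_{EE}}\begin{pmatrix}\Gamma^2-\mathcal L_{EE}\mathcal L_{BB}&-\Gamma\mathcal L_X\\-\Gamma\mathcal L_X&\mathcal L_X^2\end{pmatrix}. \tag{11}
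$$

The characteristic equation of this symmetric matrix is Eq. (8). The roots are therefore real, and Eq. (10) is Rayleigh's inequality. For $\mathcal L_{EE}=0$, we have $c_-^2=-\mathcal L_X\mathcal L_{BB}/(\mathcal L_X^2+\Gamma^2)$ and Eq. (10) holds with equality.

## IV. Linear stability

### A. Cores without energy flux

We first suppose that the Poynting vector $\mathcal L_X\mathbf E\times\mathbf B$ vanishes on one slice. By the momentum constraint, this is automatic on a time-symmetric slice, and hence in every static region. It also holds on spherical slices of any spherically symmetric solution.

**Result 1.** *Consider a ghost-free charged core with $\mathbf E\times\mathbf B=0$ and $\mathcal L_{EE}\neq0$ on $\Omega$. If $c_-^2\ge\kappa$ at the non-null points of $\Omega$, for a constant $\kappa$, then for large $n$*

$$
\max_{S_n}w\ge C A_n^{-(1+\kappa)}\quad(\kappa>-1),\qquad\qquad\max_{S_n}\rho\ge C\ln\frac{A_0}{A_n}\quad(\kappa=-1). \tag{12}
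$$

*In particular, a regular core has points with $c_-^2<-1$ arbitrarily close to it. In spherical symmetry the condition $\mathcal L_{EE}\ne0$ can be omitted.*

The idea is to replace the radial direction by a well-chosen field line. The vector $\mathbf J=q_E\mathbf D+q_M\mathbf B$ is divergence free and has flux $\Phi=4\pi(q_E^2+q_M^2)>0$. In Appendix A we show that, for each $n$, some integral curve of $\mathbf J$ in $\Omega_n$ joins points $x_n\in S_n$ and $x_0\in S_0$ with

$$
|\mathbf J(x_n)|\ge\frac{\Phi}{3A_n},\qquad|\mathbf J(x_0)|\ge\frac{\Phi}{3A_0}. \tag{13}
$$

Near this curve $\mathbf J\neq0$, and $\mathbf E$, $\mathbf B$ and $\mathbf D$ are all proportional to $\mathbf n=\mathbf J/|\mathbf J|$. The two Gauss laws become

$$
\mathbf n\cdot\nabla D=-D\,\nabla\cdot\mathbf n,\qquad\mathbf n\cdot\nabla B=-B\,\nabla\cdot\mathbf n. \tag{14}
$$

Along the curve we therefore have $(D,B)=\lambda\,(D,B)|_{x_0}$, with $\lambda=|\mathbf J|/|\mathbf J(x_0)|$. Each field line thus selects its own ray in the $(D,B)$ plane.

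The factor $\lambda$ need not be monotonic along the curve, so we must check that $w$ and $\rho$ are functions of it. Where $\mathcal L_{EE}\neq0$, the map $(E,B)\mapsto(D,B)$ is a local diffeomorphism. The preimage of the ray is then a one-dimensional manifold on which $d\lambda\neq0$, and each of its connected components is an arc parametrized by $\lambda$. The field values along the curve lie on one such arc. They cover at least the interval $1\le\lambda\le\lambda_n$, where

$$
\lambda_n\equiv\lambda(x_n)\ge\frac{\Phi}{3A_n\max_{S_0}|\mathbf J|}. \tag{15}
$$

We now apply Eq. (10) to the variation $\delta=\lambda\,d/d\lambda$ on this interval. Since $\delta D=D$ and $\delta B=B$, Eqs. (5) and (9) give $\mathcal N=w$ and $\delta w=w+\mathcal Q$. Using also $d\rho=E\,dD+H\,dB$, we find

$$
\lambda\frac{dw}{d\lambda}\ge(1+\kappa)\,w,\qquad\lambda\frac{d\rho}{d\lambda}=w. \tag{16}
$$

It follows that $w(x_n)\ge w(x_0)\lambda_n^{1+\kappa}$. For $\kappa=-1$ it also follows that $\rho(x_n)\ge\rho(x_0)+w(x_0)\ln\lambda_n$.

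The point $x_0$ depends on $n$, but Eq. (13) confines it to a fixed compact subset of $S_0$ on which $w>0$. Hence $w(x_0)\ge C$ and $\rho(x_0)$ is bounded, uniformly in $n$. This proves Eq. (12). For a regular core, Eq. (12) with $\kappa=-1$ contradicts the boundedness of $\rho$. As any $S_m$ can play the role of $S_0$, points with $c_-^2<-1$ accumulate at the core.

In spherical symmetry, $\lambda\propto r^{-2}$ is itself a parameter along the radial line, so Eq. (16) holds without any condition on $\mathcal L_{EE}$. This completes the proof. The relation $\delta w=w+\mathcal Q$ reduces in that case to the key identity of Ref. [8].

Both the exponent in Eq. (12) and the value $-1$ are optimal. Take $\mathcal L=-\rho(B)$ with $B=\sqrt{-2X}$, in units where the scale of the Lagrangian is one. Its spherical magnetic solutions have $B=q_M/r^2$ and

$$
-g_{tt}=g^{rr}=1-\frac1{M_{\rm P}^2r}\int^r\rho\,r^2dr,\qquad w=B\rho',\qquad c^2\in\left\{1,\ \frac{B\rho''}{\rho'}\right\}. \tag{17}
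$$

The choice $\rho=B^{1+\kappa}$, with $-1<\kappa\le1$, gives $c_-^2=\kappa$ and saturates Eq. (12). The choice $\rho=\rho_0-1/\ln B$ at large $B$, with the integral taken from $r=0$, gives a regular ghost-free core with $c_-^2=-1-2/\ln B\to-1$.

Setting $\kappa=0$ shows that the instability also affects singular cores, whenever their curvature grows more slowly than $1/A_n$. For a point charge this is the $r^{-2}$ threshold found in Ref. [10] for spherical solutions of causal theories.

### B. Rotating and time-dependent cores

When energy flows, $D/B$ is no longer constant along field lines. We replace Eq. (16) by an identity that holds on every ghost-free solution, wherever the field is non-null.

Write $z=e^{\sigma+i\chi}$. Equation (4) reads $H+iD=(\mathcal L_X+i\mathcal L_Y)z$. Evaluating $\mathcal Q$ on the derivative along any vector $v$ gives

$$
\mathcal Q=|z|^2\Big\{\mathcal L_X\big[v(\sigma)^2+v(\chi)^2\big]+v(\sigma)\,v(\mathcal L_X)+v(\chi)\,v(\mathcal L_Y)\Big\}. \tag{18}
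$$

Regularity gives no control over the last term, but the field equations can eliminate it. For a covector $a$, define

$$
v^\mu=\tilde F^{\mu\nu}a_\nu,\qquad\bar v^\mu=F^{\mu\nu}a_\nu,\qquad j=a_\nu\nabla_\mu F^{\mu\nu}. \tag{19}
$$

Contracting $\nabla_\mu(\mathcal L_XF^{\mu\nu}+\mathcal L_Y\tilde F^{\mu\nu})=0$ with $a_\nu$ yields

$$
v(\mathcal L_Y)=-\bar v(\mathcal L_X)-j\,\mathcal L_X. \tag{20}
$$

Suppose that $a$ is normalized so that $v(\sigma)=1$. After substituting Eq. (20), all derivatives of $\mathcal L_X$ in Eq. (18) are taken along the single vector $W\equiv v-v(\chi)\,\bar v$. Since $\ln(w/|z|)=\ln\mathcal L_X+\sigma$, we arrive at

$$
W\!\left(\ln\frac w{|z|}\right)=\frac{\mathcal Q}{w}+v(\chi)\big[\,j-\bar v(\sigma)-v(\chi)\,\big]. \tag{21}
$$

Stability makes the first term on the right non-negative. The second term and the vector $W$ do not involve the Lagrangian at all.

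To integrate Eq. (21), consider a core at $r\equiv|\mathbf x|=0$ in coordinates $(t,\mathbf x)$, with $t$ in an open interval. We write $f=O_1(r^k)$ if $f=O(r^k)$ and $\partial_\mu f=O(r^{k-1})$. We call the core *Coulombic* if, for some $0<\epsilon\le1$ and some constant $\alpha$,

$$
g_{\mu\nu}=\eta_{\mu\nu}+O_1(r^\epsilon),\qquad(F\cos\alpha+G\sin\alpha)_{\mu\nu}=\frac{F^{(0)}_{\mu\nu}(t,\hat{\mathbf r})}{r^2}+O_1(r^{\epsilon-2}), \tag{22}
$$

with $F^{(0)}$ smooth. Let $\mathbf e$ and $\mathbf b$ be the electric and magnetic parts of $F^{(0)}$.

The condition on the metric holds in adapted coordinates around any smooth timelike worldline of a $C^1$ spacetime, including accelerated ones. The angle $\alpha$ accommodates electric cores, where $G$ diverges while $F$ need not.

**Result 2.** *Consider a ghost-free Coulombic core.*

1. *Suppose that $\mathbf e\cdot\mathbf b\not\equiv0$, or that $\mathbf b$ has no zeros. If $c_-^2\ge0$ at all non-null points, then $w\ge Cr^{-2}$ along a curve that ends on the core.*
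2. *Suppose that $\mathbf e$ and $\mathbf b$ are radial and $\mathbf b\not\equiv0$. If $c_-^2\ge\kappa$ at all non-null points, then $w\ge Cr^{-2(1+\kappa)}$ along such a curve.*

*In both cases a regular core has unstable points arbitrarily close to it. In the second case, $\liminf_{r\to0}c_-^2\le-1$.*

By Appendix B we may set $\alpha=0$. We work over a compact set $\mathcal U$ of values of $(t,\hat{\mathbf r})$ on which $F^{(0)}$ is non-null. There, for small $r$,

$$
\sigma=-2\ln r+\sigma_0(t,\hat{\mathbf r})+O_1(r^\epsilon),\qquad\chi=\chi_0(t,\hat{\mathbf r})+O_1(r^\epsilon). \tag{23}
$$

We will take $\mathcal U$ of the form $\{f_i\ge0\}$, for finitely many smooth functions $f_i(t,\hat{\mathbf r})$ that are all positive at some point $P$. We seek a continuous covector $a=O(r^3)$ such that

$$
v(\sigma)=1,\qquad v(\ln r)\le-\tfrac14,\qquad v(\chi)=O(r^\epsilon),\qquad v(f_i)=O(r^\epsilon). \tag{24}
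$$

If $\mathbf e\cdot\mathbf b\neq0$ at $P$, let $\mathcal U$ be a small closed neighborhood of $P$. The matrix $\tilde F^{(0)\mu\nu}$ is invertible on it. We can therefore choose $a$ so that $v=-\frac12r\partial_r+O(r^{1+\epsilon})$, and Eq. (24) follows from Eq. (23) after a rescaling by $1+O(r^\epsilon)$. If $\mathbf e\cdot\mathbf b\equiv0$ and $\mathbf b$ has no zeros, $\mathcal U$ and $a$ are constructed in Appendix C.

In either case $\bar v=O(r)$, while $j$ and $\bar v(\sigma)$ are bounded. Hence $W=v+O(r^{1+\epsilon})$. Follow an integral curve of $W$, with parameter $s$, starting over $P$ at a small radius $r_0$. As long as it stays over $\mathcal U$,

$$
r\le r_0e^{-s/5},\qquad\int r^\epsilon ds\le\frac{5r_0^\epsilon}{\epsilon}. \tag{25}
$$

The functions $f_i$ then change only by $O(r_0^\epsilon)$, so the curve never leaves $\mathcal U$ if $r_0$ is small enough. Because $W(\ln r)$ is bounded, the curve exists for all $s\ge0$, and it approaches the core.

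If $c_-^2\ge0$, Eqs. (10) and (21) give $\frac{d}{ds}\ln(w/|z|)\ge-Cr^\epsilon$. The right-hand side is integrable by Eq. (25). Thus $w\ge C|z|\ge Cr^{-2}$, which proves the first statement.

For the second, pick $P$ with $b_r\equiv\hat{\mathbf r}\cdot\mathbf b\neq0$, and again let $\mathcal U$ be a small neighborhood of it. Let $a$ be the projection of $r^3dt/(2b_r)$ onto the principal plane, rescaled so that $v(\sigma)=1$. That plane differs from the $(t,r)$ plane by $O(r^\epsilon)$. Therefore $v=-\frac12r\partial_r+O(r^{1+\epsilon})$, and Eq. (24) holds. Moreover $j=O(r^\epsilon)$, since a radial field $\mathbf e/r^2$ is divergence free.

As $a$ lies in the principal plane, $\bar v=(E/B)\,v$. Equation (20) then gives $v(D)-\mathcal L_Yv(B)=\mathcal L_X[v(E)-Bj]$, so that

$$
\mathcal N=\mathcal L_X\big\{v(B)^2+[v(E)-Bj]^2\big\}=w\,[1+O(r^\epsilon)]. \tag{26}
$$

Equations (10) and (21) now yield $\frac{d}{ds}\ln(w/|z|)\ge\kappa-Cr^\epsilon$, while $d\sigma/ds=1+O(r^\epsilon)$. Integration gives $w\ge C|z|^{1+\kappa}$, as claimed. The conclusions for regular cores follow by applying both statements in arbitrarily thin tubes around $r=0$.

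### C. Lagrangians of a single invariant

For $\mathcal L(X)$ the field space is one dimensional, and no assumption on the structure of the core is needed.

**Result 3.** *Let $\mathcal L=\mathcal L(X)$ be $C^2$ also near $X=0$, with $\mathcal L_X(0)>0$. Consider a connected ghost-free solution that has a charged core and on which $X$ comes arbitrarily close to zero. Suppose that $R_{\mu\nu}R^{\mu\nu}$ is bounded everywhere, and that $R_{\mu\nu}u^\mu u^\nu$ is bounded on $\Omega$, where $u$ is the unit normal. Then $c_-^2<0$ somewhere.*

Assume instead that $c_-^2\ge0$. By Eq. (10), both $\mathcal L_{EE}=\mathcal L_X+E^2\mathcal L_{XX}$ and $-\mathcal L_{BB}=\mathcal L_X-B^2\mathcal L_{XX}$ are non-negative. Since $-B^2\le2X\le E^2$, so is $\mathcal L_X+2X\mathcal L_{XX}$.

The attained values of $X$ form an interval $I$ whose closure contains zero. On each side of zero, $\sqrt{|X|}\,\mathcal L_X$ is therefore a positive, nondecreasing function of $|X|$. As $w\ge2|X|\mathcal L_X$ is bounded, $I$ is bounded. Away from $X=0$, this inequality bounds $\mathcal L_X$ from above, and monotonicity bounds it from below. Near $X=0$ both bounds follow from continuity. Consequently, on $\Omega$,

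$$
\mathbf D^2+\mathbf B^2\le C\mathcal L_X(\mathbf E^2+\mathbf B^2)=2CM_{\rm P}^2\left(R_{\mu\nu}u^\mu u^\nu+\tfrac14R\right). \tag{27}
$$

The right-hand side is bounded. The fluxes through $S_n$ then tend to zero, which contradicts the presence of a charge.

### D. Stable regular data with twisted field lines

One might expect the hypothesis $\mathbf E\times\mathbf B=0$ in Result 1 to be merely technical. The following example shows that it is not.

**Result 4.** *Let the Lagrangian be given at large positive $X$ by*

$$
\mathcal L=\frac1{2X}-\frac9{20}\frac{Y^2}{(2X)^{5/2}}. \tag{28}
$$

*The Einstein and Gauss constraints have a solution on a punctured ball with $q_M\neq0$, bounded Riemann tensor, $\mathcal L_X>0$ and $0<c_-^2\le c_+^2<\infty$ at every point.*

In this subsection we write the orthonormal components as $\mathbf E=r^{-4}\mathbf e$, $\mathbf B=r^{-2}\mathbf b$ and $\mathbf D=r^{12}\mathbf d$. Then $\mathcal L=r^8\ell$, where

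$$
\ell=\xi^{-1}-\tfrac9{20}(\mathbf e\cdot\mathbf b)^2\xi^{-5/2},\qquad\xi=\mathbf e^2-r^4\mathbf b^2,\qquad\mathbf d=\frac{\partial\ell}{\partial\mathbf e}. \tag{29}
$$

At $r=0$ and $\mathbf e=\mathbf b=\mathbf n$, with $\mathbf n$ a unit vector, we find $\mathbf d=-\frac{13}{20}\mathbf n$. The Hessian of $\ell$ with respect to $\mathbf e$ has eigenvalues $\frac35,\frac14,\frac14$ there. By the implicit function theorem, Eq. (29) determines $\mathbf e$ smoothly whenever $(\mathbf b,\mathbf d,r)$ is close to $(\mathbf n,-\frac{13}{20}\mathbf n,0)$. Rotational invariance makes this uniform in $\mathbf n$. On approaching that point,

$$
r^{-16}\mathcal L_X\to\tfrac14,\qquad r^{-16}\mathcal L_{EE}\to\tfrac35,\qquad-r^{-12}\mathcal L_{BB}\to\tfrac9{10}. \tag{30}
$$

All sufficiently close field values are therefore ghost-free and have positive definite $\mathcal Q$. Both squared speeds are positive and finite for $r>0$, and $T_{\mu\nu}=O(r^8)$.

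It remains to realize such values with divergence-free fields. For a positive integer $k$, let $\beta=\cos^{2k}\theta$ and

$$
\mathbf n=\beta\,\hat{\mathbf r}+\sqrt{1-\beta^2}\,\hat{\boldsymbol\phi},\qquad
\mathbf m=\mathbf n-\frac1{2k+1}\left[\hat{\mathbf r}+\frac{14\cos\theta\,(1-\beta)}{\sin\theta}\,\hat{\boldsymbol\theta}\right]. \tag{31}
$$

Both fields are smooth on the sphere, because $1-\beta$ and $1-\beta^2$ equal $\sin^2\theta$ times positive polynomials in $\cos\theta$.

In flat space $r^{-2}\mathbf n$ is divergence free and has flux $4\pi/(2k+1)$. The field $r^{12}\mathbf m$ is also divergence free, since $\partial_\theta(m_\theta\sin\theta)=-14\,m_r\sin\theta$. Finally, $1-\beta\le\min(1,k\sin^2\theta)\le\sqrt k\,\sin\theta$ implies

$$
|\mathbf m-\mathbf n|\le\frac{1+14\sqrt k}{2k+1}. \tag{32}
$$

We take the spatial metric $\Psi^4\delta_{ij}$ and set $\mathbf b=\Psi^{-4}\mathbf n$ and $\mathbf d=-\frac{13}{20}\Psi^{-4}\mathbf m$. The Gauss laws then hold for every $\Psi$, with $q_M=1/(2k+1)$. For large $k$, small $r$ and $\Psi$ near one, the fields lie in the stable range found above. In Appendix D we solve the Einstein constraints with such a $\Psi$ and with bounded curvature. This completes the construction.

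Adding a multiple of $Y$ to Eq. (28) makes these data dyonic without changing their stress tensor or their characteristics. The example is consistent with Result 2, since $\mathbf E$ grows as $r^{-4}$.

## V. Conclusions

We have shown that the gradient instability of regular NLED cores does not depend on spherical symmetry or staticity. It affects static cores of any shape with finite photon speeds. It also affects rotating, accelerating and evolving cores with a nondegenerate Coulomb scaling. In the setting of Ref. [8], our first result improves $c_-^2<0$ to the optimal $c_-^2<-1$, and extends the instability to all singularities weaker than $r^{-2}$.

The lower bounds on $w$ in Results 1 and 2 use only Eq. (2). They hold for any gravitational dynamics to which the NLED sector is minimally coupled. In GR, additional neutral matter obeying the null energy condition cannot cancel the divergence. Indeed, one still has $M_{\rm P}^2R_{\mu\nu}k^\mu k^\nu\ge w$ for a null vector $k$ of unit frequency that is transverse to $\mathbf n$ in the principal frame.

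Twisted field lines can evade the obstruction on a single slice. Our example has $c_+^2c_-^2\sim r^{-4}$, so it is superluminal, and we do not claim that it evolves into a lasting regular core. Whether a non-Coulombic core with nonzero energy flux can remain regular and stable for a finite time is left open.

## Appendix A: Field lines reaching the core

Here we prove Eq. (13). Equip $\partial\Omega_n$ with the measure $|\mathbf J\cdot\boldsymbol\nu|\,dA$, where $\boldsymbol\nu$ is the unit normal. Let $S_n^{\rm in}$ and $S_n^{\rm out}$ be the parts of $S_n$ through which $\mathbf J$ enters and leaves $\Omega_n$ transversally. The measure of the first exceeds that of the second by $\Phi$.

Follow each line from $S_n^{\rm in}$ until it first meets the boundary again. The flow preserves volume, so a set of measure $m$ of lines that never do so would sweep out a volume $mT$ in parameter time $T$. Since $\Omega_n$ has finite volume, $m=0$.

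On the remaining lines, the map from initial to final point is injective. It preserves the measure, because the flux along a tube is constant. Tangential arrivals carry no measure, and the other lines returning to $S_n$ end in $S_n^{\rm out}$. Lines of total measure at least $\Phi$ therefore reach $S_0$.

Those that violate the first inequality in Eq. (13) carry a measure of at most $\Phi/3$, and the same is true for the second. Some line thus satisfies both.

## Appendix B: Duality rotations

We use the standard rotation of the pair $(F,G)$ [12] as a change of variables, without assuming that it is a symmetry. The forms

$$
F_\alpha=F\cos\alpha+G\sin\alpha,\qquad G_\alpha=G\cos\alpha-F\sin\alpha
$$

are closed. The Hodge dual acts on $z$ as multiplication by $i$, so Eq. (2) can be written as $G=\tau F$ with $\tau=\mathcal L_Y-i\mathcal L_X$. Set $\gamma=\cos\alpha+\tau\sin\alpha$, which is nonzero. Then $F_\alpha=\gamma F$ has the same principal frames as $F$, and $G_\alpha=\tau_\alpha F_\alpha$ with

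$$
\tau_\alpha=\frac{\tau\cos\alpha-\sin\alpha}{\gamma},\qquad-{\rm Im}\,\tau_\alpha=\frac{\mathcal L_X}{|\gamma|^2}>0.
$$

The pairs $(B,D)$ and $(H,E)$ undergo the same rotation, so $w$ and $\mathcal Q$ are invariant. The same holds for $\mathcal N=|\delta D-\tau\,\delta B|^2/|{\rm Im}\,\tau|$, because $\delta D_\alpha-\tau_\alpha\delta B_\alpha=(\delta D-\tau\,\delta B)/\gamma$.

Equation (10) is therefore unchanged. The rest of Sec. IV B uses $\mathcal L_X$ and $\mathcal L_Y$ only as the spacetime functions appearing in Eq. (2), so it applies equally to $(F_\alpha,G_\alpha)$.

## Appendix C: Degenerate case $\mathbf e\cdot\mathbf b\equiv0$

Let $\mathbf b_T=\mathbf b-b_r\hat{\mathbf r}$, and let $\nabla_S$ be the gradient on the unit sphere. At order $r^{-3}$, the equation $dF=0$ says that $\mathbf b/r^2$ is divergence free and $\mathbf e/r^2$ is curl free. Hence

$$
\mathbf b_T=\hat{\mathbf r}\times\nabla_S\psi,\qquad\mathbf e=e_r\hat{\mathbf r}-\nabla_Se_r,
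$$

for a smooth function $\psi(t,\hat{\mathbf r})$. The condition $\mathbf e\cdot\mathbf b=0$ becomes

$$
\mathbf b_T\cdot\nabla_Se_r=b_re_r. \tag{C1}
$$

Fix a time $t_0$, and let $P$ be a point where $\psi(t_0,\cdot)$ attains its maximum $\psi_*$. Define

$$
\mathcal U_\delta=\{|t-t_0|\le\delta,\ \psi\ge\psi_*-\delta\}.
$$

As $\delta\to0$, these compact sets shrink to the set of maxima at $t_0$. There $\mathbf b_T=0$, and thus $b_r\neq0$. For small $\delta$, $|b_r|$ is therefore bounded below on $\mathcal U_\delta$, while $\mathbf b_T$ is as small as we wish.

At fixed $t$, the flow of $\mathbf b_T$ preserves $\psi$ and hence $\mathcal U_\delta$. By Eq. (C1), a nonzero $e_r$ would grow exponentially in one direction along this flow, which is impossible on a compact set. So $e_r=0$ on $\mathcal U_\delta$. It follows that $\mathbf e=0$, $\chi_0=0$ and $\sigma_0=\ln|\mathbf b|$ in a neighborhood of $\mathcal U\equiv\mathcal U_{\delta/2}$.

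Now choose $a=r^3dt/b_r$ over $\mathcal U$. Then $v(t)=0$ and $v=-r\mathbf b/b_r+O(r^{1+\epsilon})$. Consequently $v(\psi)$ and $v(\chi)$ are $O(r^\epsilon)$, and

$$
v(\ln r)=-1+O(r^\epsilon),\qquad v(\sigma)=2-\frac{\mathbf b_T\cdot\nabla_S\ln|\mathbf b|}{b_r}+O(r^\epsilon).
$$

For small $\delta$ and $r$ we have $1\le v(\sigma)\le3$. Dividing $a$ by $v(\sigma)$ gives Eq. (24).

## Appendix D: Einstein constraints for the twisted data

We use the conformal method [13], with extrinsic curvature $\Psi^{-2}\hat A_{ij}$ and $\hat A_{ij}=\partial_iZ_j+\partial_jZ_i-\frac23\delta_{ij}\partial_lZ_l$. The constraints take the form

$$
8\Delta\Psi+\Psi^{-7}\hat A_{ij}\hat A_{ij}=s_0(\mathbf x,\Psi),\qquad\partial_j\hat A_{ij}=s_i(\mathbf x,\Psi).
$$

Up to constants and powers of $\Psi$, the sources are the energy and momentum densities of the fields in Sec. IV D. For fixed large $k$, small $r$ and $\Psi$ near one, each source equals $r^8$ times a smooth function of $(r,\hat{\mathbf r},\Psi)$.

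Impose $\Psi=1$ and $Z_i=0$ at $r=r_0$, and rescale the ball to unit radius. The sources and their $\Psi$-derivatives are then $O(r_0^{10})$ in the $C^1$ norm, including at the origin.

With Dirichlet conditions, the Laplacian and the operator $Z_i\mapsto\Delta Z_i+\frac13\partial_i\partial_jZ_j$ are isomorphisms from $C^{2,1/2}$ to $C^{0,1/2}$. For small $r_0$, the contraction mapping theorem thus gives a solution with $\Psi-1$ and $Z_i$ arbitrarily small in $C^{2,1/2}$. It is smooth away from the origin by elliptic regularity.

The spatial curvature, the extrinsic curvature and its first derivatives are bounded. The Gauss–Codazzi relations and Eq. (3) then bound every orthonormal component of the spacetime Riemann tensor on the slice.
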